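\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Err}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Wt}{\widetilde W}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Calibrating Black-Box Classifiers on Their Own Training Data:\\ Synthetic Holdouts and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to calibrate a classifier that has already been trained on all the labeled data. Existing guarantees in high dimensions are tied to particular training algorithms. We give two methods that treat the algorithm as a black box. Both attach synthetic labels to unlabeled points and use the result as a holdout set.

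The first method applies to Gaussian single-index and multi-index models with a known log-concave link, in dimension $d$ proportional to the sample size $n$. Labels generated from one posterior draw recover the Bregman-optimal calibration map of \emph{every} rotation-equivariant learner, including deep networks trained for any number of steps. The squared error is $O((1+H)/d)$, where $H$ is the entropy of the prediction. The bound holds at every fixed signal, requires no refitting, and is minimax optimal. The same draw estimates the cross-index angles needed for multi-index angular calibration.

The second method makes no assumption on the learner, the feature distribution or the form of the link. If the labels are noisy, it reaches any fixed accuracy and confidence with a number of refits and unlabeled points that does not grow with $n$ or $d$. With more refits its failure probability is of order $n^{-1/2}$ up to logarithms. We show that this order is optimal, and that noise, unlabeled data and access to the learner are each necessary.
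\end{abstract}

\section{Introduction}

The probabilities reported by a classifier are useful only if they match the frequencies of the labels. They are commonly corrected after training by Platt scaling, isotonic regression or temperature scaling \cite{platt,zadrozny,guo}, each of which needs labeled data that the classifier has not seen. When the dimension is comparable to the sample size, even logistic regression needs such a correction \cite{surcandes,bai,clarte}.

Li and Sur \cite{lisur} showed that for a linear predictor and Gaussian features the best correction is determined by the angle between the fitted and true weights. They estimate its cosine, up to sign, from the training data using a formula of Bellec \cite{bellec}. They leave open the extension to non-Gaussian features and the estimation of angles in multi-index models. Other guarantees without a holdout set cover convex estimators \cite{rad,bellec2} and the iterates of specified first-order methods \cite{tan,han}. Several of these do not need to know the link, but all of them analyze the training algorithm. For black boxes, random relabeling \cite{ratt} and wild refitting \cite{wainwright,hu} give upper bounds on the risk or excess risk, not consistent estimates. Evaluating an arbitrary fitted model from its own training set is a classical problem \cite[Chapter 8]{dgl}. The standard assumption-free solution is to withhold data \cite{luo}. That evaluates a different model, which for an unstable learner may be unrelated to the one trained on everything.

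We show that the training algorithm need not be analyzed. Our contributions are as follows.
\begin{enumerate}
\item[(i)] In the model of \cite{lisur} with a log-concave link, and in its multi-index version, we calibrate every rotation-equivariant learner at the minimax rate (Theorems \ref{thm:equiv} and \ref{thm:equivlow}). The learner may be non-convex, discontinuous and unstable. For these learners the result also solves the multi-index angle problem.
\item[(ii)] For any distribution with noisy labels, we calibrate every learner, given unlabeled data (Theorem \ref{thm:any} and Corollary \ref{cor:cal}). Without noise, the same construction works at all but logarithmically many sample sizes (Proposition \ref{prop:few}).
\item[(iii)] We show that the failure probability in (ii) is optimal up to logarithms, in both the sample size and the noise level, and that none of the resources it uses can be removed (Theorem \ref{thm:low}).
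\end{enumerate}

Both methods build on earlier ideas. For (i), posterior estimates of a classifier's error appear in \cite{dalton}, and posterior concentration was used for adaptively chosen queries in \cite{elder}. Those guarantees are Bayesian. The exchangeability of the truth and a posterior draw is the Nishimori identity \cite{zk}, and the rotation equivariance of common learners was pointed out in \cite{ng}. Our contribution is a frequentist bound for the entire calibration map, at its optimal rate. For (ii), hiding artificial examples among real ones is a technique from sample amplification \cite{axelrod1,axelrod2}, and the entropy potential is that of private multiplicative weights \cite{hardt}. The closest work appears to be a recent preprint of Feldman, Kale, Majid and Talwar \cite{feldman}, which applies sample amplification to the estimation of data-dependent probabilities. We have not compared its statements with ours in detail, and we claim no priority for that general route. We develop it for noisy classification, uniformly over classes of tests and with matching lower bounds. Result (i) does not use it.

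\section{Setting}

The training set $D=((x_i,y_i))_{i\le n}$ consists of i.i.d.\ draws from a distribution $P$ with $K\ge2$ possible labels. We write $\eta_k(x)=P(y=k\mid x)$. A \emph{learner} is a measurable map $\mathcal A$ that takes a dataset and an independent random seed $\omega$ and returns a predictor $f=\mathcal A(D,\omega)$. The values of $f$ may be scores, probability vectors or discrete codes. Throughout, $C$ and $c$ are positive absolute constants, and suprema are assumed measurable.

Hold $f$ fixed and let $(x,y)\sim P$ be a new example. The \emph{calibration map} of $f$ is the probability vector
\[
F^\star(v)=P\big(y=\cdot\mid f(x)=v\big).
\]
Among all functions of $f(x)$, it minimizes every expected Bregman divergence to $\eta(x)$ \cite{banerjee}. For a linear predictor in a Gaussian index model, it is the angular predictor of \cite{lisur} evaluated at the true angles. We measure the error of a candidate map $F$ by
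\[
\Err(F)=\E_x\big\|F(f(x))-F^\star(f(x))\big\|_2^2 .
\]
This is the excess Brier score of $F$. By Jensen's inequality it also bounds the squared calibration error of $F\circ f$. A small value of $\Err$ therefore gives calibration and optimality together.

\section{Introducing synthetic holdouts}

In high dimensions $\eta$ cannot be estimated consistently, so it is impossible to label new points correctly. Calibration needs less, since it looks at a new point only through $f(x)$. This suggests a question:
\begin{center}
\emph{Can the training data produce labels that are wrong, but whose errors the learner cannot reveal?}
\end{center}
We call unlabeled points with such labels a \emph{synthetic holdout}. Once we have one, we calibrate on it as if it were real.

\paragraph{Posterior labels.} The first construction is for the model
\begin{equation}\label{model}
x\sim N(0,I_d),\qquad \eta(x)=\sigma(W_\star^\top x),\qquad W_\star\in\R^{d\times r},\qquad W_\star^\top W_\star=I_r .
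\end{equation}
Here $W_\star$ is deterministic and unknown. As in \cite{lisur}, the covariance, the link and the scale of the signal are known. We have whitened the features and absorbed the Gram matrix of the signal into the link. We assume that each $\log\sigma_k$ is concave and continuously differentiable, with $\|\nabla\log\sigma_k\|\le L$ for some $L\ge1$. This includes logistic and multinomial logistic regression with any fixed scale and intercepts.

\begin{definition}[Posterior labels]\label{def:post}
Independently of the learner's seed, draw one matrix $\Wt$ from the density
\[
\pi_D(W)\propto \exp\Big(-\frac d2\|W\|_F^2\Big)\prod_{i=1}^n\sigma_{y_i}(W^\top x_i).
\]
Give a new point $x$ the soft label $\sigma(\Wt^\top x)$, and let
\[
\widetilde F(v)=\E_x\big[\sigma(\Wt^\top x)\mid f(x)=v\big].
\]
\end{definition}

The density $\pi_D$ is strongly log-concave, so for logistic and softmax links it can be sampled approximately in polynomial time \cite{dalalyan}. The map $\widetilde F$ is an integral against a known Gaussian law. Our theorems concern the exact draw and the exact integral.

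\paragraph{Maximum-entropy labels.} The second construction is for arbitrary $P$. To each predictor $f$ we attach a class $\G_f$ of tests $g(x,y)\in[0,1]$. We assume that for some $\kappa\ge1$, every $f$, every distribution $\mu$ and every $m$,
\begin{equation}\label{kappa}
\E\sup_{g\in\G_f}|\mu_mg-\mu g|\le\sqrt{\kappa/m},
\end{equation}
where $\mu_m$ is the empirical measure of $m$ draws from $\mu$. This says that the tests could be evaluated on a real holdout set. It does not restrict the learner. For example, $\G_f$ may consist of the zero-one loss of $f$ alone.

Given a pool of unlabeled points $\tilde x_1,\dots,\tilde x_N$ and probability vectors $q=(q_1,\dots,q_N)$, put
\[
Q_qg=\frac1N\sum_{j=1}^N\sum_{k}q_{jk}\,g(\tilde x_j,k),\qquad
\disc(q,f)=\sup_{g\in\G_f}|Q_qg-Pg| .
\]

\begin{definition}[Maximum-entropy labels]\label{def:maxent}
Fix positive integers $b,R$ with $2bR\le n$. Set $N=bR$, $\Lambda=2\kappa+3\log(2R)$ and $\rho(m)=\sqrt{\Lambda/m}$.
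\begin{enumerate}
\item Draw $\ell$ uniformly from $\{1,\dots,R\}$. Draw a uniformly random ordered list of $b\ell$ distinct training indices, and cut it into consecutive batches $B_1,\dots,B_\ell$ of size $b$.
\item For each listed index prepare a \emph{decoy}: a new unlabeled point with a uniformly random label. For $i=0,\dots,\ell-1$, run the learner with a fresh seed on $D$, with the examples in $B_{i+1},\dots,B_\ell$ replaced by their decoys. Call the result $f_i$.
\item Take a pool of $N$ further unlabeled points. Let $P_{i,i'}$ be the empirical measure of the real examples in $B_{i+1},\dots,B_{i'}$. Return the labels $\hat q$ of maximum average entropy subject to
\begin{equation}\label{constraints}
|Q_qg-P_{i,i'}g|\le2\rho\big((i'-i)b\big)\qquad\text{for all }0\le i<i'\le\ell\text{ and }g\in\G_{f_i}.
\end{equation}
If there are no such labels, return uniform ones.
\end{enumerate}
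\end{definition}

Step 3 is a convex program. The procedure uses at most $R$ refits and $2bR$ unlabeled points, which are drawn independently from the marginal of $x$. The refits serve only to produce the labels. The predictor that we calibrate is the original $f=\mathcal A(D,\omega)$, trained on all $n$ real examples.

\section{Main Result I: Optimal calibration of equivariant learners}

For an orthogonal matrix $O$, let $OD$ be the dataset with each $x_i$ replaced by $Ox_i$. A learner is \emph{equivariant} if for every $O$ there is a map $\omega\mapsto\omega_O$, preserving the law of the seed, such that
\[
\mathcal A(OD,\omega_O)(Ox)=\mathcal A(D,\omega)(x)\qquad\text{for all }D,\omega,x .
\]
Examples include ridge-penalized estimators, nearest neighbors, and kernel methods with rotation-invariant kernels. They also include fully connected networks of any width and depth, trained by stochastic gradient descent from an i.i.d.\ centered Gaussian first layer, for any number of steps. In that case $\omega_O$ rotates the initial first layer. Equivariance is preserved when hyperparameters or stopping times are tuned by cross-validation.

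\begin{theorem}[Posterior labels calibrate every equivariant learner]\label{thm:equiv}
Assume \eqref{model} with $d\ge4L^2r^2$, and put $A=r^2(1+L^2n/d)$. Let the learner be equivariant. For every $W_\star$ and $t>0$, each of the following holds with probability at least $1-2e^{-t}$.
\begin{enumerate}
\item[(a)] If $f$ takes finitely many values and $H$ is the Shannon entropy of $f(x)$ given $f$, then
\[
\Err(\widetilde F)\le CL^2\,\frac{H+A+t}{d}.
\]
\item[(b)] If $f(x)=\widehat W^\top x$ with $\widehat W\in\R^{d\times m}$, then $\Err(\widetilde F)\le CL^2(m+A+t)/d$.
\item[(c)] In the setting of (b), if the columns of $\widehat U$ are an orthonormal basis of the column space of $\widehat W$, then
\[
\big\|\widehat U^\top\Wt-\widehat U^\top W_\star\big\|_F^2\le CL^2\,\frac{rm+A+t}{d}.
\]
\end{enumerate}
For a learner that is not equivariant, the same conclusions hold when $W_\star$ is uniformly distributed subject to $W_\star^\top W_\star=I_r$.
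\end{theorem}

We defer the proof to Appendix \ref{app:equiv}. When $r$, $L$ and $n/d$ are bounded, so is $A$. Part (c) then estimates all the cross-index angles, with their signs, at the rate $d^{-1/2}$ for fixed $m$. In part (b), $\widetilde F$ is the multi-index angular predictor of \cite{lisur} with $\Wt$ in place of $W_\star$.

Part (a) depends on the number of prediction values only through its logarithm. Histogram binning on a real holdout set of size $n$ has squared error of order $B/n$ with $B$ bins, whereas posterior labels give $(\log B)/d$. A $K$-class probability vector rounded to precision $\varepsilon$ can therefore be calibrated as a vector, with squared error $O(K\log(1/\varepsilon)/d)$. The draw $\Wt$ does not depend on the learner, so one draw serves $J$ learners simultaneously at the cost of replacing $t$ by $t+\log J$. For real-valued scores we obtain the following.

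\begin{corollary}\label{cor:score}
In the setting of Theorem \ref{thm:equiv}, let $K=2$ and let $f$ be real-valued. Apply Definition \ref{def:post} after binning $f$ at its quantiles of orders $1/d,\dots,(d-1)/d$, with each quantile forming a bin of its own. With probability at least $1-2e^{-t}$, if the calibration map of the unbinned score is monotone, it is recovered with squared error at most $CL^2(\log d+A+t)/d$.
\end{corollary}

The dependence on $H$ and $d$ cannot be improved.

\begin{theorem}[Optimality of posterior labels]\label{thm:equivlow}
Let $r=1$, let the link be logistic, and let $n\le\gamma d$. For each $1\le m\le d$ there is an equivariant learner with $H=m\log2$ such that every estimator $F$ of its calibration map satisfies
\[
\sup_{\|w_\star\|=1}\E\,\Err(F)\ge c\,e^{-3\gamma/2}\,\frac md .
\]
\end{theorem}

Both statements are proved in Appendix \ref{app:equivlow}.

\section{Main Result II: Every learner can be calibrated when labels are noisy}

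We now drop the model and the symmetry. The only quantity we need to control is
\[
V=\frac1{K^2}\sum_{k}\E\frac1{\eta_k(x)}\in[1,\infty].
\]
If each label is replaced by a uniform one with probability $a$, then $V\le1/a$. In the logistic model with a unit signal, $V=(1+\sqrt e)/2$ for every dimension and covariance. The procedure does not need to know $V$.

\begin{theorem}[Maximum-entropy labels work for every learner]\label{thm:any}
Let $n\ge20$. For every learner, every $P$ with $V<\infty$, and every $s\in(0,1]$, the labels of Definition \ref{def:maxent} and the predictor $f=\mathcal A(D,\omega)$ satisfy
\[
\P\big(\disc(\hat q,f)>s\big)\le\frac{C\log K}{s^2}\Big(1+\frac{\Lambda}{bs^2}\Big)\Big(\frac1R+b\sqrt{\frac{V\log n}{n}}\Big).
\]
\end{theorem}

We defer the proof to Appendix \ref{app:any}. Two choices of the parameters are of interest. For a fixed accuracy $s$ and level $\delta$, take $R$ of order $\log K/(\delta s^2)$ and $b=\lceil\Lambda/s^2\rceil$. Neither depends on $n$, on the dimension or on the learner, and the failure probability is at most $\delta+o(1)$. Alternatively, $b=1$ and $R=\lfloor\sqrt n\rfloor$ give, for every $s\in(0,1]$,
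\begin{equation}\label{rate}
\P\big(\disc(\hat q,f)>s\big)\le\frac{C(\kappa+\log n)\log K}{s^4}\sqrt{\frac{V\log n}{n}} .
\end{equation}

The proof rests on two observations. As the real batches are restored one at a time, labels that misjudge the current predictor are soon forced to lose entropy. Only a few steps can therefore be bad. Moreover, noisy data are hard to distinguish from data that already contain nearly $\sqrt n$ decoys. The real dataset thus behaves like a typical step in the middle of such a sequence, although it is the last one.

The next corollary turns the bound into a calibration guarantee. We write $D_\phi(u,p)=\phi(u)-\phi(p)-\phi'(p)(u-p)$.

\begin{corollary}\label{cor:cal}
Write $\Delta=\disc(\hat q,f)$.
\begin{enumerate}
\item[(a)] Suppose that $f$ takes at most $B$ values. Let $\G_f$ consist of the indicators of all events determined by $(f(x),y)$, so that $\kappa=BK$ is admissible. Let $\widehat F(v)$ be the average of $\hat q_j$ over the pool points with $f(\tilde x_j)=v$, or any probability vector if there are none. Then
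\[
\E_x\|\widehat F(f(x))-F^\star(f(x))\|_1\le4\Delta .
\]
\item[(b)] Suppose that $y\in\{0,1\}$ and $f$ is real-valued. Let $\G_f$ consist of the functions $\one\{f(x)\in I,\,y=k\}$ with $I$ an interval, so that $\kappa=C$ is admissible. Let $\widehat F$ be the isotonic regression of $\hat q_{j1}$ on $f(\tilde x_j)$, extended as a step function, and put $\hat p=\widehat F(f(x))$. Then for every interval $I$,
\[
\big|\E_{x,y}[(y-\hat p)\one\{\hat p\in I\}]\big|\le2\Delta .
\]
Moreover, for every convex differentiable $\phi$ on $[0,1]$ with $\phi'(1)-\phi'(0)\le1$,
\[
\E_xD_\phi(\eta_1(x),\hat p)\le\inf_{F\text{ nondecreasing}}\E_xD_\phi\big(\eta_1(x),F(f(x))\big)+4\Delta .
\]
\end{enumerate}
\end{corollary}

The proof is in Appendix \ref{app:cal}. Consider the logistic model of \cite{lisur} and \emph{any} estimator $\hat w$ that makes an acute angle with $w_\star$. The angular predictor is then increasing, and part (b) with $\phi(p)=p^2/2$ recovers it with mean squared error at most $8\Delta$. Neither the covariance nor the link is used.

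Noise is needed only to handle a prescribed sample size.

\begin{proposition}[Few exceptional sample sizes]\label{prop:few}
Let $P$ be arbitrary, possibly noiseless. Let $f_n$ be the output of any learner on the first $n$ examples of an i.i.d.\ stream, and fix a horizon $R$. There are labels $q^n$ for a pool of $R$ unlabeled points, computed from the first $n$ examples and the earlier predictors, with the following property. With probability at least $1-1/(4R)$, for all $s\in(0,1]$,
\[
\#\{1\le n\le R:\ \disc(q^n,f_n)>s\}\le\frac{C(\kappa+\log R)\log K}{s^4}.
\]
\end{proposition}

This is the case $b=1$ of Lemma \ref{lem:seq} below.

\section{Limits of calibration without a holdout set}

We prove lower bounds for the simplest task, estimating the misclassification rate of a binary predictor. They apply equally to estimating $F^\star$ in $L^1$, because $F^\star$ and the law of $x$ determine that rate. Say that an estimator \emph{fails} if its error is at least $1/8$.

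\begin{theorem}\label{thm:low}
Let $K=2$ and $n\ge1$. The following hold for every estimator, however much computation it uses.
\begin{enumerate}
\item[(a)] Let $a\in[0,1/4]$, and let the estimator know the learner and know that $x\sim N(0,I_n)$. There is an empirical risk minimizer, depending only on $n$ and $a$, and a distribution with $a\le\eta_k\le1-a$, for which the estimator fails with probability at least
\[
\frac1{16(1+4\sqrt{an})}.
\]
\item[(b)] Let the estimator know the learner but have no unlabeled data. There is a learner, depending only on $n$, and a distribution with $1/4\le\eta_k\le3/4$, for which it fails with probability at least $1/16$.
\item[(c)] Let the estimator see only $D$, $f$ and the law of $x$. There are a learner and a distribution with $1/4\le\eta_k\le3/4$ for which it fails with probability at least $1/2-o(1)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

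We defer the proof to Appendix \ref{app:low}. In part (a) we have $V\le1/(3a)$, so \eqref{rate} is optimal in both $n$ and $V$ at constant accuracy, up to logarithms. Integrating \eqref{rate} shows further that, at a fixed noise level, the minimax $L^4$ error is $n^{-1/8}$ up to logarithms. The case $a=0$ shows that noise is necessary. In particular, the exponential tails of Theorem \ref{thm:equiv} are unattainable in the generality of Theorem \ref{thm:any}.

\section{Extensions and future directions}

Theorem \ref{thm:equiv} requires a correctly specified link and equivariance in the whitened features. A learner with a sparsity penalty, or one that is equivariant only in the raw correlated features, is covered by it only on average over the signal. At a fixed signal such learners are covered by Theorem \ref{thm:any}, at a slower rate. It would be useful to know how far the fast rate extends.

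For arbitrary learners we have determined the failure probability and the $L^4$ error, but not the typical error. The bound \eqref{rate} gives $n^{-1/8}$ in probability, up to logarithms, while our lower bound comes from a rare event. We do not know the optimal exponent in probability. Finally, the results here are theoretical, and we have not tested either method numerically.

\appendix

\section{Proof of Theorem \ref{thm:equiv}}\label{app:equiv}

We first state a standard result.

\begin{proposition}[\cite{bgl}]\label{prop:slc}
Let $W$ have density proportional to $e^{-\Phi}$, where $\Phi(W)-\frac d2\|W\|_F^2$ is convex. If $\psi$ is $L$-Lipschitz, then $\operatorname{Var}\psi(W)\le\E\|\nabla\psi(W)\|^2/d$, and $\P\big(\psi(W)>\E\psi(W)+L\sqrt{2\tau/d}\big)\le e^{-\tau}$ for all $\tau>0$.
\end{proposition}

We also use the following bound for a standard Gaussian vector $x$ and a nonzero matrix $M$:
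\begin{equation}\label{mgf}
\E\exp\Big(\frac{\|M^\top x\|^2}{4\|M\|_F^2}\Big)\le\sqrt2 .
\end{equation}
It follows from Jensen's inequality, because the exponent is a convex combination of variables $Z^2/4$ with $Z\sim N(0,1)$.

For a fixed predictor $f$, define a map $T_f$ from $\R^{d\times r}$ to a Hilbert space. In parts (a) and (b), let
\[
T_f(W)=\E[\sigma(W^\top x)\mid f(x)]\in L^2(N(0,I_d);\R^K).
\]
In part (c), let $T_f(W)=\widehat U^\top W$. In each case the quantity to be bounded is $\|T_f(\Wt)-T_f(W_\star)\|^2$.

\begin{lemma}\label{lem:hs}
The map $T_f$ is $L$-Lipschitz. At every $W$, its derivative has squared Hilbert--Schmidt norm at most $L^2h_f$, where $h_f=4(H+1)$, $m+1$ and $rm$ in parts (a), (b) and (c) respectively.
\end{lemma}

\begin{proof}
Part (c) is immediate, since $L\ge1$. For the other parts, let $z(x)\in\R^{rK}$ list the partial derivatives of $\sigma$ at $W^\top x$. Then
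\[
\|z(x)\|^2=\sum_k\sigma_k^2\,\|\nabla\log\sigma_k\|^2\le L^2 .
\]
Thus $\sigma$ is $L$-Lipschitz. Since $\E\|(W-W')^\top x\|^2=\|W-W'\|_F^2$ and conditional expectation is a contraction, $T_f$ is $L$-Lipschitz. Differentiating under the expectation, we find that the squared Hilbert--Schmidt norm of the derivative is
\begin{equation}\label{hs}
\E\,\big\|\E[x\,z(x)^\top\mid f(x)]\big\|_F^2 .
\end{equation}

For part (a) we use a vector form of the level-one inequality \cite{talagrand}. Fix a level set $E$ of $f$ with probability $p>0$, and let $M=\E[xz(x)^\top\mid E]$. We may assume $M\neq0$. By \eqref{mgf} and Jensen's inequality,
\[
\E\big[\|M^\top x\|^2\mid E\big]\le4\|M\|_F^2\log(\sqrt2/p).
\]
Therefore
\[
\|M\|_F^2=\E\big[\langle M^\top x,z(x)\rangle\mid E\big]\le2L\|M\|_F\sqrt{\log(\sqrt2/p)},
\]
so $\|M\|_F^2\le4L^2\log(\sqrt2/p)$. Averaging over the level sets bounds \eqref{hs} by $4L^2(H+1)$.

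For part (b), choose coordinates in which $f(x)$ generates the same $\sigma$-field as the first $m'\le m$ coordinates of $x$. Each of these contributes at most $L^2$ to \eqref{hs}. Given $f(x)$, the remaining coordinates are orthonormal random variables. By Bessel's inequality they contribute at most $\E\|z(x)\|^2\le L^2$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Let $P_W$ denote the law of one example in \eqref{model} with $W$ in place of $W_\star$.

\emph{Step 1: a Gaussian signal.} Let $W$ have independent $N(0,1/d)$ entries, and let $D\sim P_W^n$. Given $(D,\omega)$, the predictor $f$ is fixed, and $W$ and $\Wt$ are independent draws from $\pi_D$. Proposition \ref{prop:slc} applies to $\pi_D$ because the link is log-concave. Let $\bar T$ be the mean of $T_f$ under $\pi_D$. Summing the variance bound over an orthonormal basis and using Lemma \ref{lem:hs}, we get
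\[
\E_{\pi_D}\|T_f(W)-\bar T\|^2\le L^2h_f/d .
\]
The function $\|T_f(W)-\bar T\|$ is $L$-Lipschitz. Applying the tail bound to both draws gives
\begin{equation}\label{bayes}
\P\Big(\|T_f(\Wt)-T_f(W)\|>\frac{2L(\sqrt{h_f}+\sqrt{2\tau})}{\sqrt d}\Big)\le2e^{-\tau}.
\end{equation}

\emph{Step 2: fixing the Gram matrix.} Write $W=US$ with $S=(W^\top W)^{1/2}$. Then $U$ is uniform subject to $U^\top U=I_r$, and it is independent of $S$. We have
\[
\E\|S-I\|_F^2\le\E\|S^2-I\|_F^2=r(r+1)/d .
\]
Hence $\|S-I\|_F\le\varepsilon:=2r/\sqrt d$ with probability at least $1/2$. On that event $\|T_f(W)-T_f(U)\|\le L\varepsilon$. Define
\[
\B=\Big\{\|T_f(\Wt)-T_f(U)\|>\frac{2L(\sqrt{h_f}+\sqrt{2\tau}+r)}{\sqrt d}\Big\}.
\]
This event depends only on $(U,D,\omega,\Wt)$. By \eqref{bayes}, $\P(\B,\ \|S-I\|_F\le\varepsilon)\le2e^{-\tau}$. So there is a symmetric matrix $S_0$ with $\|S_0-I\|_F\le\varepsilon$ and $\P_{S_0}(\B)\le4e^{-\tau}$. Here $\P_{S_0}$ is the law under which $U$ is uniform and $D\sim P_{US_0}^n$.

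\emph{Step 3: changing $S_0$ to the identity.} Let $G=U^\top x\sim N(0,I_r)$ and $\zeta=L\|(S_0-I)G\|$. Then $|\log\sigma_k(G)-\log\sigma_k(S_0G)|\le\zeta$ for every $k$. It follows that
\[
\chi^2(P_U\,\|\,P_{US_0})\le\E(e^\zeta-1)^2\le\E\,\zeta^2e^{2\zeta}\le C_1L^2r^2/d
\]
for an absolute constant $C_1$. The last step uses \eqref{mgf} and $L\varepsilon\le1$. The conditional law of $(\omega,\Wt)$ given $(U,D)$ is the same under $\P_{S_0}$ and $\P_I$. The Cauchy--Schwarz inequality therefore gives
\[
\P_I(\B)\le\P_{S_0}(\B)^{1/2}\big(1+C_1L^2r^2/d\big)^{n/2}\le2\exp\Big(-\frac\tau2+\frac{C_1L^2r^2n}{2d}\Big).
\]
Take $\tau=2t+C_1L^2r^2n/d$. Then $\P_I(\B)\le2e^{-t}$, and off $\B$ the stated bounds hold with $W_\star=U$. This proves the theorem for a uniform signal and an arbitrary learner.

\emph{Step 4: a fixed signal.} Let the learner be equivariant, and let $O$ be orthogonal. The map
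\[
(U,D,\omega,\Wt)\mapsto(OU,OD,\omega_O,O\Wt)
\]
carries the experiment with signal $U$ to the experiment with signal $OU$. It replaces $f$ by $f(O^\top\cdot)$, so it preserves both $h_f$ and $\|T_f(\Wt)-T_f(U)\|$. The orthogonal group acts transitively on the possible values of $U$. Hence the probability of $\B$ is the same for every signal, and it equals $\P_I(\B)$.
\end{proof}

\section{Proofs of Corollary \ref{cor:score} and Theorem \ref{thm:equivlow}}\label{app:equivlow}

\begin{proof}[Proof of Corollary \ref{cor:score}]
The binned predictor is equivariant and has $H\le\log(2d)$. Each bin is either a single value or an interval of probability at most $1/d$. The oscillations of a monotone $[0,1]$-valued function over the bins sum to at most one. So each of the two coordinates of $F^\star$ is within squared $L^2$ distance $1/d$ of its average over bins. Now apply Theorem \ref{thm:equiv}(a).
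\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivlow}]
Let the seed be a uniformly random orthonormal family $u_1,\dots,u_m$, and let $f(x)=(\sgn(u_j^\top x))_{j\le m}$. This learner is equivariant and has $H=m\log2$. Give $w_\star$ the uniform law on the sphere, condition on the seed, and put $w_j=u_j^\top w_\star$. In this proof $\sigma$ is the scalar logistic function.

The functions $\sgn(u_j^\top x)$ are orthonormal. The coefficient of $P(y=1\mid f(x))$ on the $j$th of them is $\psi(w_j)$, where
\[
\psi(\alpha)=\E\big[\sigma(\alpha Z_1+\sqrt{1-\alpha^2}Z_2)\sgn(Z_1)\big]
\]
for independent standard Gaussians $Z_1,Z_2$. The function $\psi$ is odd. Gaussian integration by parts gives
\[
\psi'(\alpha)=\sqrt{2/\pi}\;\E\,\sigma'(\sqrt{1-\alpha^2}Z_2)\ge c .
\]
By Bessel's inequality, $\Err(F)\ge\sum_j(\hat\psi_j-\psi(w_j))^2$, where $\hat\psi_j$ is the corresponding coefficient of the estimator.

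Changing the sign of $w_j$ preserves the prior. The Kullback--Leibler divergence between Bernoulli laws with logits $v$ and $v'$ is at most $(v-v')^2/8$. So the two laws of $D$ have divergence at most $nw_j^2/2$. The two error probabilities of any test between two laws sum to at least $\frac12e^{-\mathrm{KL}}$ \cite[Chapter 2]{tsybakov}. Applying this to the sign of $\hat\psi_j$, we obtain
\[
\E(\hat\psi_j-\psi(w_j))^2\ge c\,\E\big[w_j^2e^{-nw_j^2/2}\big]\ge c\,\E[w_j^2]\exp\Big(-\frac{n\,\E w_j^4}{2\,\E w_j^2}\Big)\ge\frac cd\,e^{-3\gamma/2}.
\]
The second step is Jensen's inequality. The third uses $\E w_j^2=1/d$ and $\E w_j^4=3/(d(d+2))$. Summing over $j$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:any}}\label{app:any}

We first bound the number of bad steps in a sequence of predictors. Recall that $N=bR$.

\begin{lemma}\label{lem:seq}
Let $T\le R$. Let $f_0,\dots,f_T$ be random predictors, and let $B_1,\dots,B_T$ be batches of $b$ examples. Suppose that for each $i$ the examples in $B_{i+1},\dots,B_T$ are i.i.d.\ from $P$ and independent of $f_i$. Suppose that the pool is independent of all of these. Let $q^l$ be the labels given by Step 3 of Definition \ref{def:maxent} with $\ell=l$. Then with probability at least $1-1/(4R)$, for all $s\in(0,1]$,
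\[
\#\{1\le l\le T:\ \disc(q^l,f_l)>s\}\le\frac{4\log K}{s^2}\Big\lceil\frac{36\Lambda}{bs^2}\Big\rceil .
\]
\end{lemma}

\begin{proof}
Let $q^\circ=(\eta(\tilde x_j))_{j\le N}$. Put $\tau=3\log(2R)$, so that $\sqrt{\kappa/m}+\sqrt{\tau/(2m)}\le\rho(m)$. For $0\le i<i'\le T$, consider the inequalities
\begin{equation}\label{good}
\sup_{g\in\G_{f_i}}|P_{i,i'}g-Pg|\le\rho\big((i'-i)b\big),\qquad \sup_{g\in\G_{f_i}}|Q_{q^\circ}g-Pg|\le\rho(N).
\end{equation}
By \eqref{kappa} and the bounded differences inequality, each fails with probability at most $e^{-\tau}$. For the second one, note that $Q_{q^\circ}$ is the conditional mean, given the pool, of the empirical measure of the pool with its true labels. So \eqref{kappa} applies to it by Jensen's inequality. There are at most $2R^2$ inequalities, and all of them hold with probability at least $1-1/(4R)$. We work on this event.

Let $\mathcal C_l$ be the set defined by \eqref{constraints} with $\ell=l$. These sets are compact and convex, and they decrease with $l$. By \eqref{good} they all contain $q^\circ$. Let $\mathsf h(q)\in[0,\log K]$ be the average entropy of $q_1,\dots,q_N$. Let $\delta(q,q')$ be the average total variation distance between $q_j$ and $q'_j$. Since tests take values in $[0,1]$, we have $|Q_qg-Q_{q'}g|\le\delta(q,q')$.

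For $\lambda\in(0,1)$, Pinsker's inequality and Jensen's inequality give
\[
\mathsf h\big((1-\lambda)q+\lambda q'\big)\ge(1-\lambda)\mathsf h(q)+\lambda\mathsf h(q')+2\lambda(1-\lambda)\,\delta(q,q')^2 .
\]
Take $q=q^l$ and $q'=q^{l'}$ with $l'>l$. The mixture lies in $\mathcal C_l$, so its entropy is at most $\mathsf h(q^l)$. Dividing by $\lambda$ and letting $\lambda\to0$, we get
\begin{equation}\label{drop}
\mathsf h(q^l)-\mathsf h(q^{l'})\ge2\,\delta(q^l,q^{l'})^2 .
\end{equation}

Fix $s$ and put $k=\lceil36\Lambda/(bs^2)\rceil$. If $l+k\le T$, then \eqref{constraints} and \eqref{good} give
\[
\disc(q^{l+k},f_l)\le3\rho(kb)\le s/2 .
\]
If also $\disc(q^l,f_l)>s$, then $\delta(q^l,q^{l+k})>s/2$. By \eqref{drop}, $\mathsf h(q^l)-\mathsf h(q^{l+k})>s^2/2$. These differences are nonnegative for every $l$, and their sum over $l\le T-k$ is at most $k\log K$. Counting the last $k$ steps as bad, there are at most $2k\log K/s^2+k\le4k\log K/s^2$ bad steps.
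\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Let $\B=\{\disc(\hat q,f)>s\}$, with the discrepancy always measured against $P$. Put
\[
\beta=\frac{5\log K}{s^2}\Big\lceil\frac{36\Lambda}{bs^2}\Big\rceil,\qquad u_0=(2nV\log n)^{-1/2}.
\]
For $u\in[0,u_0]$, let $\P_u$ be the following modified experiment. First draw $\ell$ and the list of $b\ell$ indices. Then replace each example \emph{outside} the list by a decoy, independently with probability $u$. Run the learner and Steps 2 and 3 on the resulting dataset. The experiment of the theorem is $\P_0$. Let $\bar\P$ be the average of $\P_u$ over $u\in[0,u_0]$.

\emph{Step 1: the bad event is rare under $\bar\P$.} For $1\le M\le n$, define a chain as follows. Draw a dataset from $P^n$ and a uniformly random ordered list of $M$ distinct indices. Replace the listed examples by decoys. Then restore the real examples in the order of the list, $b$ at a time, for $T_M=\min(R,\lfloor M/b\rfloor)$ steps. Let $f_l$ be the learner's output, with a fresh seed, after $l$ steps.

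The batches not yet restored are independent of $f_l$, so Lemma \ref{lem:seq} applies. Let $p_M(l)$ be the probability that $\disc(q^l,f_l)>s$ in this chain. The exceptional event in the lemma contributes at most $1/4$ to the expected number of bad steps. Hence
\begin{equation}\label{sum}
\sum_{l=1}^{T_M}p_M(l)\le\beta\qquad\text{for every }M .
\end{equation}

Under $\bar\P$, let $J$ be the number of decoys outside the list, and condition on $\ell=l$ and $J=j$. The positions of these decoys form a uniformly random set. Appending them to the list in random order gives a uniformly random list of length $M=bl+j$. The refits, the batches and the final predictor then have the same joint law as in the first $l$ steps of the chain with this $M$, where the final predictor is $f_l$. Therefore
\[
\bar\P(\B\mid\ell=l,J=j)=p_{bl+j}(l).
\]
Write $n'=n-bl$, so that $n/2\le n'<n$. By the incomplete beta integral,
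\[
\bar\P(J=j\mid\ell=l)=\frac1{u_0}\int_0^{u_0}\binom{n'}ju^j(1-u)^{n'-j}\,du=\frac{\P(\Bin(n'+1,u_0)>j)}{(n'+1)u_0}.
\]
For $j=M-bl\ge M-N$, this is at most $\frac2{nu_0}\P(\Bin(n,u_0)>M-N)$. We sum first over $l$, using \eqref{sum}, and then over $M$:
\begin{equation}\label{mixed}
\bar\P(\B)\le\frac{2\beta}{Rnu_0}\sum_{M\ge1}\P\big(\Bin(n,u_0)>M-N\big)\le\frac{2\beta(N+nu_0)}{Rnu_0}=2\beta\Big(\frac b{nu_0}+\frac1R\Big).
\end{equation}

\emph{Step 2: removing the extra decoys.} Since $V<\infty$, the law of a decoy has density $\varrho(x,y)=1/(K\eta_y(x))$ with respect to $P$. This density has mean $1$ and second moment $V$. If we do not record which examples outside the list were replaced, the density of $\P_u$ with respect to $\P_0$ is
\[
Z_u=\prod_{i\text{ outside the list}}\big(1+u(\varrho(x_i,y_i)-1)\big).
\]
Let $k=\log n$. For $n\ge20$ we have $(k+2)u_0\le1/2$, and hence $(1-u)^{-k-2}\le2$. Taylor's theorem then gives
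\[
(1+v)^{-k}\le1-kv+k(k+1)v^2\qquad\text{for all }v\ge-u .
\]
Taking $v=u(\varrho-1)$ and using independence, we get
\[
\E_0Z_u^{-k}\le(1+2k^2u^2V)^n\le\exp(2nk^2u_0^2V)=n .
\]
By Markov's inequality, $\P_0(Z_u<e^{-2})\le e^{-2k}n=1/n$. Thus $\P_0(\B)\le e^2\P_u(\B)+1/n$ for every $u\le u_0$. Averaging over $u$ and using \eqref{mixed} gives
\[
\P_0(\B)\le2e^2\beta\Big(b\sqrt{\frac{2V\log n}n}+\frac1R\Big)+\frac1n .
\]
Since $1/n\le\beta/R$, this is the stated bound.
\end{proof}

\section{Proof of Corollary \ref{cor:cal}}\label{app:cal}

Write $Q=Q_{\hat q}$.

(a) On a set of $BK$ points, the expected total variation distance between an empirical measure of $m$ draws and the true measure is at most $\frac12\sqrt{BK/m}$. This gives \eqref{kappa}. Let $P(v,k)$ and $Q(v,k)$ be the two laws of $(f(x),y)$, with marginals $P(v)$ and $Q(v)$. Their total variation distance is $\Delta$, and $Q(v)\widehat F(v)=Q(v,\cdot)$. Hence
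\[
\sum_v\big\|P(v)\widehat F(v)-P(v,\cdot)\big\|_1\le\sum_v|P(v)-Q(v)|+\sum_{v,k}|Q(v,k)-P(v,k)|\le4\Delta .
\]

(b) Condition \eqref{kappa} follows from the Dvoretzky--Kiefer--Wolfowitz inequality applied to the real variable $\arctan f(x)+4y$. Suppose that the superlevel sets of $h:\R\to[0,1]$ are intervals. Writing $h=\int_0^1\one\{h>t\}\,dt$, we get
\begin{equation}\label{layer}
\big|(Q-P)\big[h(f(x))\one\{y=k\}\big]\big|\le\Delta\qquad(k=0,1).
\end{equation}
We use two standard properties of isotonic regression \cite[Chapter 1]{barlow}. On each of its level sets it equals the average response. It also minimizes $\sum_jD_\phi(\hat q_{j1},F(f(\tilde x_j)))$ over nondecreasing $F$, for every convex $\phi$.

The first property gives $Q[(y-\hat p)\one\{\hat p\in I\}]=0$. Write $y-\hat p=y(1-\hat p)-(1-y)\hat p$. Applying \eqref{layer} to $(1-\widehat F)\one\{\widehat F\in I\}$ and to $\widehat F\one\{\widehat F\in I\}$ proves the first claim.

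The functions $p\mapsto D_\phi(0,p)$ and $p\mapsto D_\phi(1,p)$ are monotone with values in $[0,1]$. By \eqref{layer}, $|(Q-P)D_\phi(y,F(f(x)))|\le2\Delta$ for every nondecreasing $F:\R\to[0,1]$. Under either law, replacing $y$ by its conditional mean changes the expected divergence by an amount that does not depend on $F$. The second property of isotonic regression now proves the second claim. \qed

\section{Proof of Theorem \ref{thm:low}}\label{app:low}

Take labels in $\{\pm1\}$ and $x\sim N(0,I_n)$. Enumerate the nonempty subsets of $\{1,\dots,n\}$, and let $\chi_j(x)$ be the product of $\sgn(x_i)$ over the $j$th subset. Under $P_0$, the label is a fair coin independent of $x$. Under $P_j$, it is $\chi_j(x)$ flipped with probability $a$. Let $e_j$ be the number of training errors of $\chi_j$. Under $P_0$, the variables $e_j$ are $\Bin(n,1/2)$ and pairwise independent.

(a) Let $k=\lfloor(n+1)a\rfloor$, which is a mode of $\Bin(n,a)$. Put
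\[
p=\P(\Bin(n,1/2)=k),\qquad p'=\P(\Bin(n,a)=k).
\]
By Chebyshev's inequality, $\Bin(n,a)$ puts mass at least $3/4$ on a set of at most $1+4\sqrt{an}$ integers. So $p'\ge3/(4(1+4\sqrt{an}))$. Since $k\le(n+1)/4$, we have $\binom n{i-1}\le\frac13\binom ni$ for $1\le i\le k$. It follows that $\P(\Bin(n,1/2)\le k)\le3p/2$.

Let $M=\lceil1/(3p)\rceil$. Then $M\le2^n-1$ and $1/3\le Mp\le1$. The learner returns the first of $\chi_1,\dots,\chi_M$ with the fewest training errors. For $j\le M$, let $E_j$ be the event that $e_j=k$ and $e_{j'}>k$ for all other $j'\le M$. These events are disjoint, and pairwise independence gives
\[
P_0^n(E_j)\ge p\big(1-(M-1)\tfrac32p\big)\ge p/2 .
\]
Their union $E$ therefore has $P_0^n(E)\ge1/6$. On $E_j$ the learner returns $\chi_j$, whose misclassification rate is $1/2$ under $P_0$ and $a\le1/4$ under $P_j$. Also on $E_j$, the likelihood ratio of $P_j^n$ to $P_0^n$ equals $p'/p$.

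Let $\Gamma$ be the event that the estimate is at most $3/8$. Any auxiliary randomness or unlabeled data has the same law under all the hypotheses, and we include it in the notation. Under $P_0$, the estimator fails on $\Gamma$, so we are done if $P_0^n(E\cap\Gamma)\ge1/12$. Otherwise $P_0^n(E\setminus\Gamma)>1/12$, and
\[
\frac1M\sum_{j=1}^MP_j^n(E_j\setminus\Gamma)=\frac{p'}{Mp}\,P_0^n(E\setminus\Gamma)\ge\frac{p'}{12}\ge\frac1{16(1+4\sqrt{an})}.
\]
Under $P_j$, the estimator fails on $E_j\setminus\Gamma$. This proves (a).

(b) Take the construction in (a) with $a=0$, and regard the pair $(x,y)$ as the feature. Attach a new independent label that equals $1$ with probability $3/4$. The learner selects $j$ as before and predicts $y\chi_j(x)$. The misclassification rate of this predictor is $1/2$ under $P_0$ and $1/4$ under $P_j$. Without unlabeled data the likelihood ratios are the same as in (a), so the same calculation gives the bound $1/16$.

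(c) Take $a=1/4$ and $M=2^n-1$. Let $Z_j$ be the likelihood ratio of $P_j^n$ to $P_0^n$. Under $P_0$ these variables are pairwise independent, with mean $1$ and second moment $(5/4)^n$. We compare two scenarios. In the first, $j$ is uniform, the data come from $P_j$, and the learner always returns $\chi_j$. In the second, the data come from $P_0$, and the learner returns $\chi_j$ with probability proportional to $Z_j$. The misclassification rates are $1/4$ and $1/2$. The two laws of $(D,f)$ are at total variation distance
\[
\frac12\,\E_0\Big|\frac1M\sum_jZ_j-1\Big|\le\frac12\sqrt{\frac{(5/4)^n}{M}}=o(1).
\]
The estimator therefore fails with probability at least $1/2-o(1)$ in the second scenario, or in the first scenario for some fixed $j$. \qed

\end{document}
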